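\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sas}{S\alpha S}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\PY}{\mathbb{P}_{\mathbf{Y}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Weak Mixing of Stable Fields]{Weak Mixing of Stable Random Fields
via the Koopman Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mj, Roy and Sarkar that a stationary
symmetric $\alpha$-stable ($\sas$) random field indexed by a countably infinite
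amenable group is weakly mixing exactly when its non-singular action is null, and,
for free actions, exactly when the group measure space construction has no $II_1$
factor in its central decomposition. The proof bounds covariances of the field
from above and below by matrix coefficients of the Koopman representation. It
needs no pointwise ergodic theorem, Maharam extension or Poisson suspension, and
it works for every countably infinite group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The subject of this paper is the ergodic behavior of stationary symmetric
$\alpha$-stable ($\sas$) random fields, $0<\alpha<2$, indexed by a countably
infinite group $G$. By the work of Rosi\'nski \cite{Ros95,Ros00}, such a field is
built from a non-singular $G$-action, a function in $L^\alpha$ and a cocycle of
signs (see Section~\ref{sec:sas}). One would like to read its mixing properties
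from the action alone.

For weak mixing this was achieved by Samorodnitsky \cite{Sam} when $G=\mathbb Z$,
and by Wang, P.~Roy and Stoev \cite{WRS} when $G=\mathbb Z^d$. P.~Roy \cite{Roy}
restated their criterion in terms of von Neumann algebras. Mj, Roy and Sarkar
\cite[Theorem~1.1]{MRS} proved both criteria for all amenable groups, and
Avraham-Re'em \cite{AR} obtained the first one independently. We give a new proof
of the theorem of \cite{MRS}, in which amenability plays no part.

\begin{theorem}\label{t:intro}
Let $G$ be a countably infinite group and let $\Y=\{Y_g\}_{g\in G}$ be a
stationary $\sas$ random field, $0<\alpha<2$, having a Rosi\'nski representation
whose action $\{\phi_g\}$ is free. The following statements are equivalent.
\begin{enumerate}
\item $\Y$ is generated by a null action (in one, equivalently in every,
Rosi\'nski representation).
\item $\Y$ is weakly mixing.
\item The central decomposition of the group measure space construction of
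$\{\phi_g\}$ admits no $II_1$ factor.
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{t:main} shows, for free and non-free actions alike, that
(1) and (2) are equivalent to each other and to ergodicity of $\Y$.
Theorem~\ref{t:vN} adds (3).

Earlier proofs of the equivalence of (1) and (2) take one of two routes. Those in
\cite{MRS,AR} reduce weak mixing to a condition of Gross \cite{Gro} and average
over F{\o}lner sets, using the pointwise ergodic theorem of Lindenstrauss
\cite{Lin} or its refinement by Tempelman \cite{Tem}; in \cite{MRS} this also
takes a series of truncations and the Maharam extension. More recently,
Avraham-Re'em and E.~Roy \cite{ARR26} treated infinitely divisible processes over
arbitrary groups. They combine the Maruyama representation with their ergodicity
criterion for Poisson suspensions \cite[Theorem~2]{ARR24}, and reach stable fields
through Maharam actions \cite[Section~5]{ARR26}. The removal of amenability is
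therefore due to them, and our contribution is the proof.

We work only with the characteristic function of $\Y$ and the Koopman
representation $\pi$ of the action on $L^2(S,\mu)$. The kernels $f_g$ of the field
satisfy $|f_g|^{\alpha/2}=\pi_g\xi$ for a single vector $\xi$. Two inequalities
between real numbers then bound covariances of the field, from above and from
below, by matrix coefficients of $\pi$. In any unitary representation, the
invariant part of a vector is the shortest point in the closed convex hull of its
orbit. Applying this to $\pi$ and to the shift gives both implications. For (3), an
invariant vector of $\pi$ yields a trace vector for the crossed product, so the
ergodic decomposition of the action used in \cite{Roy} is not needed.

Several ingredients are classical. The convex hull lemma is due to Alaoglu and
Birkhoff \cite{AB}, and exponentials were used as test functions for ergodicity by
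Podg\'orski \cite{Pod}. An upper bound for covariances of exponentials by
$\int|f_gf_h|^{\alpha/2}d\mu$ appears in \cite[Lemma~3.1]{PTA}, where it is credited
to Delbeke and Segers. Our lower bound rests on a quantitative form of the
Clarkson--Lamperti inequality \cite{Lam}, and uses $Y_g+Y_h$ together with
$Y_g-Y_h$, as Rosi\'nski and \.Zak \cite{RZ} do. The link between traces and
invariant measures goes back to Murray and von Neumann \cite{MvN}. All the
versions we need are proved below. Beyond basic measure theory and Hilbert space
theory, the proof of Theorem~\ref{t:intro} quotes only the textbook type
decomposition of a von Neumann algebra (Theorem~\ref{t:types}), and only for (3).

In Section~\ref{sec-hyp} we recover in a few lines the results of \cite{MRS,ARR26}
on boundary actions of hyperbolic groups.

\subsection{Stable fields and their representations}\label{sec:sas}

Throughout, $G$ is a countably infinite group with identity $e$, and $0<\alpha<2$.
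Let $(S,\mu)$ be a standard Borel space with a non-zero $\sigma$-finite measure. A
\emph{non-singular action} is a family of Borel bijections $\phi_g$ of $S$ with
$\phi_{gh}=\phi_h\circ\phi_g$ and $\mu\circ\phi_g\sim\mu$. We write
$w_g=d(\mu\circ\phi_g)/d\mu$. The action is \emph{free} if, for almost every $x$,
the points $\phi_g(x)$, $g\in G$, are distinct.

A random field $\Y=\{Y_g\}_{g\in G}$ is \emph{stationary} if
$\{Y_{gt}\}_{t\in G}$ has the same law as $\Y$ for every $g$. A \emph{Rosi\'nski
representation} of a stationary $\sas$ field $\Y$ consists of a non-singular
action, a $\pm1$-valued cocycle $\{c_g\}$ and a real function
$f\in L^\alpha(S,\mu)$ such that the functions
$f_g=c_g\,w_g^{1/\alpha}\,f\circ\phi_g$ satisfy
\begin{equation}\label{e:cf}
\E\exp\Big(i\sum_t a_tY_t\Big)=\exp\Big(-\Big\|\sum_t a_tf_t\Big\|_\alpha^\alpha\Big)
\end{equation}
for every finitely supported real family $(a_t)_{t\in G}$. As in \cite{MRS}, the
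representation is required to have full support:
\begin{equation}\label{e:supp}
\bigcup_{g\in G}\{f_g\neq0\}=S\quad\text{modulo }\mu.
\end{equation}
We fix such a representation. Of the cocycle we use only that $|c_g|=1$.

The \emph{Koopman representation} of the action is the unitary representation
\[
\pi_g\theta=w_g^{1/2}\,\theta\circ\phi_g,\qquad \theta\in L^2(S,\mu).
\]
With $\xi=|f|^{\alpha/2}\in L^2(S,\mu)$, the definition of $f_g$ gives
\begin{equation}\label{e:key}
|f_g|^{\alpha/2}=\pi_g\xi,\qquad g\in G.
\end{equation}
In particular $s:=\|f_g\|_\alpha^\alpha=\|\xi\|_2^2$ does not depend on $g$, and
$s>0$ by \eqref{e:supp}.

\section{Conditions for ergodicity and nullity}\label{sec-cond}

In this section we express the properties of interest through invariant vectors.
The law $\PY$ of $\Y$ on $\R^G$ is preserved by the shifts
$(y_t)_t\mapsto(y_{gt})_t$.

\begin{defn}
The field $\Y$ is \emph{ergodic} if the shift action on $(\R^G,\PY)$ is ergodic.
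It is \emph{weakly mixing} if the diagonal shift action on
$(\R^G\times\R^G,\PY\otimes\PY)$ is ergodic.
\end{defn}

On either space, composition with the shifts is a unitary representation of $G$ on
$L^2$, which we denote by $T$. Ergodicity of the action means that the only
$T$-invariant vectors are the constants.

\begin{defn}
The action $\{\phi_g\}$ is \emph{null} if it preserves no probability measure
$\nu\ll\mu$.
\end{defn}

Any such $\nu$ is equivalent to $\mu$ on the invariant set $\{d\nu/d\mu>0\}$. So
this is the same as the definition in \cite{MRS}, that the positive part of the
Neveu decomposition is trivial.

\begin{lemma}\label{l:null}
The action is null if and only if $\pi$ has no non-zero invariant vector.
\end{lemma}

\begin{proof}
For $\theta\in L^2(S,\mu)$ we have
$\int_{\phi_g(A)}|\theta|^2d\mu=\int_A(\pi_g|\theta|)^2d\mu$. Thus the measure
$|\theta|^2d\mu$ is invariant exactly when the vector $|\theta|$ is. Every finite
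measure $\nu\ll\mu$ has this form, and $|\theta|$ is invariant whenever $\theta$
is, since $\pi_g|\theta|=|\pi_g\theta|$.
\end{proof}

For a unitary representation $\rho$ of $G$, let $Q_\rho$ be the orthogonal
projection onto its invariant vectors. The letter $p$ will always denote a
finitely supported probability vector $(p_g)_{g\in G}$.

\begin{lemma}[Alaoglu--Birkhoff]\label{l:AB}
For every vector $v$,
\[
\|Q_\rho v\|^2=\inf_p\sum_{g,h}p_gp_h\ip{\rho_gv}{\rho_hv}.
\]
\end{lemma}

\begin{proof}
The sum equals $\|\sum_gp_g\rho_gv\|^2$. Hence the infimum is $\|v_0\|^2$, where
$v_0$ is the unique point of least norm in the closed convex hull $C$ of the orbit
of $v$. Each $\rho_g$ maps $C$ isometrically onto itself, so it fixes $v_0$. Since
$Q_\rho\rho_g=Q_\rho$, the map $Q_\rho$ is constant on $C$. Therefore
$v_0=Q_\rho v_0=Q_\rho v$.
\end{proof}

Write $\Cov(U,V)=\E[U\overline V]-\E U\,\overline{\E V}$. Taking $\rho=T$ and
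$v=F-\E F$, where $F$ is a square integrable function on either shift space, we get
\begin{equation}\label{e:erg}
\|Q_TF-\E F\|_2^2=\inf_p\sum_{g,h}p_gp_h\Cov(T_gF,T_hF).
\end{equation}

\section{Covariance bounds}\label{sec-cov}

We now compare covariances with matrix coefficients of $\pi$, starting from two
elementary inequalities.

\begin{lemma}\label{l:ineq}
For all real $x$ and $y$,
\begin{gather}
\big||x-y|^\alpha-|x|^\alpha-|y|^\alpha\big|\le4|xy|^{\alpha/2},\label{e:up}\\
\tfrac12\big(|x+y|^\alpha+|x-y|^\alpha\big)\le
|x|^\alpha+|y|^\alpha-\big(1-\tfrac\alpha2\big)\min(|x|,|y|)^\alpha.\label{e:low}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry and homogeneity we may take $x=1$ and $|y|\le1$. The number
$(1-y)^\alpha$ lies between $1$ and $(1-y)^2$, so it is within $3|y|$ of $1$. The
left side of \eqref{e:up} is thus at most $3|y|+|y|^\alpha\le4|y|^{\alpha/2}$.
For \eqref{e:low}, concavity of $t\mapsto t^{\alpha/2}$, used twice, gives
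\[
\tfrac12\big((1+y)^\alpha+(1-y)^\alpha\big)\le(1+y^2)^{\alpha/2}
\le1+\tfrac\alpha2y^2\le1+\tfrac\alpha2|y|^\alpha.\qedhere
\]
\end{proof}

A \emph{character} of $\R^G\times\R^G$ is a function
$\chi(y,y')=\exp\big(i\sum_t(a_ty_t+b_ty'_t)\big)$, with $(a_t)$ and $(b_t)$ real
and finitely supported.

\begin{prop}\label{p:cov}
\textup{(a)} For every character $\chi$ there is $\eta\in L^2(S,\mu)$ such that,
under $\PY\otimes\PY$,
\[
|\Cov(T_g\chi,T_h\chi)|\le4\ip{\pi_g\eta}{\pi_h\eta},\qquad g,h\in G.
\]
\textup{(b)} There is a constant $\kappa>0$ such that
\[
\Cov(\cos Y_g,\cos Y_h)\ge\kappa\,\ip{\pi_g\xi}{\pi_h\xi}^2,\qquad g,h\in G.
\]
\end{prop}

\begin{proof}
(a) Put $k_g=\sum_ta_tf_{gt}$, $l_g=\sum_tb_tf_{gt}$ and
$\eta=\sum_t(|a_t|^{\alpha/2}+|b_t|^{\alpha/2})\,\pi_t\xi$. By \eqref{e:key} and
subadditivity of $t\mapsto t^{\alpha/2}$, we have
$|k_g|^{\alpha/2}+|l_g|^{\alpha/2}\le\pi_g\eta$. By \eqref{e:cf},
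\[
\Cov(T_g\chi,T_h\chi)=e^{-\|k_g-k_h\|_\alpha^\alpha-\|l_g-l_h\|_\alpha^\alpha}
-e^{-\|k_g\|_\alpha^\alpha-\|k_h\|_\alpha^\alpha-\|l_g\|_\alpha^\alpha-\|l_h\|_\alpha^\alpha}.
\]
Since $e^{-t}$ is $1$-Lipschitz on $[0,\infty)$, inequality \eqref{e:up} bounds the
modulus of this difference by
\[
4\int_S\big(|k_gk_h|^{\alpha/2}+|l_gl_h|^{\alpha/2}\big)\,d\mu
\le4\ip{\pi_g\eta}{\pi_h\eta}.
\]

(b) Put $m=\int_S\min(|f_g|,|f_h|)^\alpha d\mu$. Using \eqref{e:cf}, then convexity
of the exponential, then \eqref{e:low}, we obtain
\[
\E[\cos Y_g\cos Y_h]
=\tfrac12\Big(e^{-\|f_g+f_h\|_\alpha^\alpha}+e^{-\|f_g-f_h\|_\alpha^\alpha}\Big)
\ge e^{-2s+(1-\alpha/2)m}.
\]
As $\E\cos Y_g=\E\cos Y_h=e^{-s}$, the covariance is at least
$e^{-2s}(1-\alpha/2)m$. By \eqref{e:key} and the Cauchy--Schwarz inequality,
\[
\ip{\pi_g\xi}{\pi_h\xi}^2=\Big(\int_S|f_gf_h|^{\alpha/2}d\mu\Big)^2
\le m\int_S\max(|f_g|,|f_h|)^\alpha d\mu\le2sm.
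\]
So we may take $\kappa=(1-\alpha/2)e^{-2s}/(2s)$.
\end{proof}

\section{Stable random fields over an arbitrary countable group}

\subsection{The weak mixing criterion}

The bounds of Section~\ref{sec-cov} give one implication each.

\begin{theorem}\label{t:main}
For any Rosi\'nski representation of $\Y$, the following are equivalent: the
action is null; $\Y$ is weakly mixing; $\Y$ is ergodic. In particular, if the
action is null in one representation, it is null in all of them.
\end{theorem}

\begin{proof}
Suppose the action is null, so that $Q_\pi=0$ by Lemma~\ref{l:null}. For a
character $\chi$, formula \eqref{e:erg}, Proposition~\ref{p:cov}(a) and
Lemma~\ref{l:AB} give
\[
\|Q_T\chi-\E\chi\|_2^2\le4\|Q_\pi\eta\|_2^2=0.
\]
By uniqueness of Fourier transforms, the characters span a dense subspace of
$L^2(\PY\otimes\PY)$. Hence the range of $Q_T$ consists of constants, and $\Y$ is
weakly mixing.

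Weak mixing implies ergodicity, because $A\times\R^G$ is invariant whenever $A$ is.

Suppose $\Y$ is ergodic. For every $p$, Proposition~\ref{p:cov}(b), Jensen's
inequality and Lemma~\ref{l:AB} give
\[
\sum_{g,h}p_gp_h\Cov(\cos Y_g,\cos Y_h)
\ge\kappa\Big(\sum_{g,h}p_gp_h\ip{\pi_g\xi}{\pi_h\xi}\Big)^2
\ge\kappa\|Q_\pi\xi\|_2^4.
\]
By ergodicity and \eqref{e:erg} with $F(y)=\cos y_e$, the left side has infimum
$0$. So $Q_\pi\xi=0$. If $\theta$ is $\pi$-invariant, then so is $|\theta|$, and for
every $g$,
\[
\int_S|f_g|^{\alpha/2}|\theta|\,d\mu=\ip{\pi_g\xi}{|\theta|}=\ip{\xi}{|\theta|}
=\ip{Q_\pi\xi}{|\theta|}=0.
\]
Now \eqref{e:supp} forces $\theta=0$, and the action is null by Lemma~\ref{l:null}.

The last assertion holds because weak mixing depends only on the law of $\Y$.
\end{proof}

\subsection{The von Neumann algebraic criterion}\label{sec:vN}

Let $\lambda$ be the left regular representation of $G$. On
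$\ell^2(G)\otimes L^2(S,\mu)$ put $u_g=\lambda_g\otimes\pi_g$, and let
$a\in L^\infty(S,\mu)$ act by multiplication on the second factor. Then
$u_gau_g^*=a\circ\phi_g$, so the operators $au_g$ span a $*$-algebra. Its weak
closure is the \emph{group measure space construction}
$M=L^\infty(S,\mu)\rtimes G$. Write $M=\int^\oplus M_z\,dz$ for its central
decomposition. Following \cite{Roy}, we say that this decomposition \emph{admits no
$II_1$ factor} if, for almost every $z$, the factor $M_z$ is not of type $II_1$.

We recall the following general facts; see
\cite[Sections~6.5, 6.6, 8.2, 14.1 and~14.2]{KR}.

\begin{theorem}\label{t:types}
A von Neumann algebra $N$ on a separable Hilbert space is the direct sum of central
summands, possibly zero, of types $I_n$ $(1\le n\le\infty)$, $II_1$, $II_\infty$
and $III$. Moreover:
\begin{enumerate}
\item[(i)] $N$ has a normal tracial state if and only if its summand of type
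$II_1$, or of type $I_n$ for some $n<\infty$, is non-zero;
\item[(ii)] for $n<\infty$, the summand of type $I_n$ is isomorphic to the algebra
$\mathrm{Mat}_n(Z)$ of $n\times n$ matrices over its center $Z$;
\item[(iii)] the summand of type $II_1$ is zero if and only if the central
decomposition of $N$ admits no $II_1$ factor.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:vN}
The field $\Y$ is weakly mixing if and only if $M$ has no normal tracial state. If
the action is free, this holds if and only if the central decomposition of $M$
admits no $II_1$ factor.
\end{theorem}

\begin{proof}
For the first assertion, by Theorem~\ref{t:main} we must show that $M$ has a normal
tracial state exactly when the action is not null. Given such a state $\tau$, the
formula $\nu(A)=\tau(\ind_A)$ defines a probability measure $\nu\ll\mu$. It is
invariant because $\ind_{\phi_g(A)}=u_g^*\ind_Au_g$.

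Conversely, let $d\nu=\theta^2d\mu$ be an invariant probability measure, with
$\theta\ge0$. Let $\tau$ be the vector state of $\delta_e\otimes\theta$, which is
normal. Then $\tau(au_g)$ equals $\int a\,d\nu$ for $g=e$ and vanishes otherwise. So
$\tau(au_g\,bu_h)$ and $\tau(bu_h\,au_g)$ both vanish unless $h=g^{-1}$, and in that
case invariance of $\nu$ gives
\[
\tau(au_g\,bu_h)=\int a\,(b\circ\phi_g)\,d\nu
=\int(a\circ\phi_g^{-1})\,b\,d\nu=\tau(bu_h\,au_g).
\]
By linearity and weak continuity in each variable separately, $\tau$ is a trace on
$M$.

Now let the action be free. By parts (i) and (iii) of Theorem~\ref{t:types}, it
suffices to rule out a non-zero central projection $q$ with
$Mq\cong\mathrm{Mat}_n(Z)$, where $n<\infty$ and $Z$ is abelian. Suppose there is
one. Since $G$ is infinite, it has distinct elements $g_0,\dots,g_n$. Fix a
countable algebra of Borel sets that separates the points of $S$, and consider the
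countably many sets
\[
A=\bigcap_{j=0}^n\phi_{g_j}^{-1}(B_j),
\]
with $B_0,\dots,B_n$ pairwise disjoint members of this algebra. By freeness they
cover almost all of $S$, so $q\ind_A\ne0$ for one of them. As
$\phi_{g_j}(A)\subseteq B_j$, the $n+1$ projections
\[
q\ind_{\phi_{g_j}(A)}=u_{g_j}^*\,q\ind_A\,u_{g_j},\qquad 0\le j\le n,
\]
are pairwise orthogonal, and each is unitarily equivalent to $q\ind_A$ in $Mq$.
Apply entrywise a $*$-homomorphism $Z\to\mathbb C$ that does not annihilate all the
entries of $q\ind_A$. This produces $n+1$ non-zero orthogonal projections in
$\mathrm{Mat}_n(\mathbb C)$, which is impossible.
\end{proof}

Theorems~\ref{t:main} and~\ref{t:vN} together prove Theorem~\ref{t:intro}. The
first assertion of Theorem~\ref{t:vN} also shows that weak mixing depends only on
the isomorphism class of $M$. Thus the $W^*$-rigidity statement of
\cite[Section~4.2]{MRS} holds for all countably infinite groups, whether or not the
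actions are free.

\section{Boundary actions of hyperbolic groups}\label{sec-hyp}

Let $G$ act by isometries on a geodesic Gromov-hyperbolic space $X$, with Gromov
boundary $\partial X$. A loxodromic element $\gamma$ has two fixed points
$\gamma^\pm\in\partial X$, and $\gamma^nx\to\gamma^+$ for every
$x\in\partial X\setminus\{\gamma^-\}$. We assume that the action is
\emph{non-elementary}, that is, $G$ contains two loxodromic elements with no common
fixed point in $\partial X$.

\begin{theorem}\label{t:hyp}
If there is an equivariant Borel map $S\to\partial X$, then every stationary $\sas$
field generated by the action on $(S,\mu)$ is weakly mixing.
\end{theorem}

\begin{proof}
If the action were not null, an invariant probability measure on $S$ would push
forward to an invariant probability measure $\nu$ on $\partial X$. Let $\gamma$ be
loxodromic and let $U$ be an open neighborhood of $\gamma^+$. By Fatou's lemma,
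$\nu(U)=\lim_n\nu(\gamma^{-n}U)\ge1-\nu(\{\gamma^-\})$. Shrinking $U$ gives
$\nu(\{\gamma^+,\gamma^-\})=1$. This cannot hold for two disjoint pairs of fixed
points. So the action is null, and Theorem~\ref{t:main} applies.
\end{proof}

This covers the examples of \cite[Section~5]{MRS}: boundaries and limit sets with a
Patterson--Sullivan or hitting measure; limit sets of Anosov representations, which
are equivariantly homeomorphic to the boundary of the group \cite{GW}; and the
double boundary, which projects to its first coordinate. Ergodicity of the
resulting fields was proved in \cite{MRS}, and their weak mixing was noted in
\cite[Section~5]{ARR26}.

\medskip
\noindent{\bf Open Problem:} By Theorem~\ref{t:vN}, ergodicity and weak mixing
detect only whether $M$ has a finite summand. This leaves open a question raised at
the end of \cite{MRS}: does some finer mixing property of the field reflect the
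presence of type $III$ factors?

\end{document}
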